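# Optimal privacy–accuracy trade-offs for distributed equilibrium computation in polymatrix games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Farina and Ozdaglar showed that the N players of a polymatrix game can compute a coarse correlated equilibrium with vanishing error and vanishing average Rényi privacy loss. Their rates are $(\log N)^{-1/3}$ on bounded-degree graphs and $\tilde O(N^{-4p/27})$ on graphs of harmonic mean degree $N^p$. We obtain $\tilde O(N^{-1/2})$ on every graph, for correlated equilibria and against a stronger eavesdropper. This is optimal up to logarithms on every connected bounded-degree graph. On Hamiltonian $d$-regular graphs the optimal rate is $\tilde\Theta((Nd)^{-1/2})$. The optimal protocols are not computationally efficient in general, so we also give efficient dynamics that improve both earlier rates.

## 1. Model and results

### 1.1 Model

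**Games.** A public graph $H$ has vertex set $V$ with $|V|=N$ and degrees $d_i\ge1$. Its minimum, maximum and harmonic mean degrees are $d_{\min}$, $\Delta$ and $\bar d$. Player $i$ has an action set $A_i$ with $|A_i|\le A$, and private matrices $U_{ij}\in[-1,1]^{A_i\times A_j}$ for her neighbours $j\sim i$. Her payoff vector at a mixed or pure profile $x$ is
$$g_i(x)=d_i^{-1}\sum_{j\sim i}U_{ij}x_j .$$
A game is *zero-sum* if $\sum_i d_i\langle x_i,g_i(x)\rangle\equiv0$. Two games are *adjacent* if they differ only in the two matrices on one edge.

**Protocols.** Players have independent private coins and exchange messages along edges for finitely many rounds. Player $i$ then outputs mixed strategies $x_i^1,\dots,x_i^T$, where $T=1$ is allowed.

**Accuracy.** Draw $t$ uniformly, and then draw actions $a_i\sim x_i^t$ independently. Put $\operatorname{gap}(y;g)=\max_b g(b)-\langle y,g\rangle$ and
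$$\begin{aligned}
\mathrm{reg}_i&=\max\{0,\ \max_b\mathbb E[g_i(a)(b)-g_i(a)(a_i)]\},\\
\mathrm{sw}_i&=\max_{\varphi:A_i\to A_i}\mathbb E[g_i(a)(\varphi(a_i))-g_i(a)(a_i)],\\
\mathrm{ne}_i&=\mathbb E\operatorname{gap}(x_i^t;g_i(x^t)).
\end{aligned}$$
Their averages over the players satisfy $\mathrm{Err}\le\mathrm{CE}\le\mathrm{NE}$. These are the coarse correlated, correlated and Nash errors. The first is the error in the main theorem of [LFO], evaluated at the worst comparators.

**Privacy.** For $S\subseteq V$, let $\mathrm{View}_S$ consist of all messages sent or received by members of $S$. For $S$ formed by $k$ independent uniform players, define
$$\mathrm{Priv}_{\alpha,k}=\sup_{U,U'\text{ adjacent}}\ \mathbb E_S\, D_\alpha\big(\mathrm{View}_S(U)\,\|\,\mathrm{View}_S(U')\big).$$
Here $D_\alpha$ is Rényi divergence and $D_1$ is KL divergence.

The privacy measure in [LFO] has $k=1$ and counts only outgoing messages, so it is at most $\mathrm{Priv}_{\alpha,1}$. We also count incoming messages, since otherwise one-time pads supplied by the receivers would trivialize the problem. Related notions are marginal privacy [KMRR] and network privacy [CB].

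### 1.2 Previous results

For fixed $A$ and $\alpha$, the main theorem of [LFO, Section 8] makes the error and the privacy loss simultaneously

- $O((\log N)^{-1/3})$ if $\Delta$ is bounded;
- $O((\log N)^{2/3}N^{-4p/27})$ if $\bar d\ge N^p$.

It gives no vanishing bound on general graphs, such as stars. The same paper shows that, on a path, both quantities cannot vanish if all links are tapped. I know of no later improvement. Earlier, Kearns, Pai, Roth and Ullman [KPRU] used noisy no-regret learning at a trusted mediator, for games in which each player has little influence on the others.

### 1.3 New results

Throughout, $C$ denotes constants depending only on $A$ and $k$.

**Theorem 1 (upper bounds).** Let $\alpha\ge1$, and let $L$ be an integer with $k\le L\le N$. There are protocols, using no trusted party and no computational assumption, with the following guarantees for all general-sum games.

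(a) On every graph,
$$\mathrm{CE}\le C/L,\qquad \mathrm{Priv}_{\alpha,k}\le C\alpha L\ln N/N .$$

(b) On every graph, $\mathrm{NE}\le C/L$ and $\mathrm{Priv}_{1,k}\le CL\ln N/N$. Another protocol has $\mathrm{NE}\le C/L$ and $\mathrm{Priv}_{\alpha,k}\le C\alpha L^{2Ak+1}\ln N/N$.

(c) On every $(k+1)$-connected graph with $N>2k$, and for $\ln N/N\le\rho\le1$,
$$\mathrm{CE}\le \frac{C}{\rho Nd_{\min}},\qquad \mathrm{Priv}_{\alpha,k}\le C\alpha\rho .$$
For zero-sum games, (c) is achieved in polynomial time.

**Theorem 2 (lower bound).** Let $H$ be connected, let every player have two actions, and let $1/N\le\epsilon\le1/17$. Suppose a protocol has $\mathrm{Priv}_{1,1}\le\epsilon$, and $\mathrm{Err}\le\zeta$ on all zero-sum games. Then
$$\zeta\epsilon\ge\frac1{136\,\Delta^2N}.$$
If $H$ has a Hamiltonian path, then $\zeta\epsilon\ge1/(136\,\Delta N)$.

Note that $\mathrm{Priv}_{\alpha,k}\ge\mathrm{Priv}_{1,1}$. For fixed $\alpha$ and two actions, the best possible value of $\max\{\mathrm{Err},\mathrm{Priv}_{\alpha,1}\}$ is therefore

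- between $\Omega(N^{-1/2})$ and $O(\sqrt{\ln N/N})$ on every connected bounded-degree graph;
- $\tilde\Theta((Nd)^{-1/2})$ on every $d$-regular graph with a Hamiltonian cycle, with no logarithmic gap when $d\le N/\ln^2N$.

The protocols of Theorem 1 use knowledge of the graph and send different messages to different neighbours. Outside the zero-sum case of (c), I claim no bound on their time or communication. The next theorem uses only broadcast gradient dynamics, as [LFO] does.

**Theorem 3 (efficient dynamics).** On every graph, projected gradient dynamics achieve each of the following.

(i) For $0<\zeta\le1$, in $\lceil 2A/\zeta^2\rceil$ rounds, every $\mathrm{reg}_i\le\zeta$ and
$$\mathrm{Priv}_{\alpha,k}\le\frac{1536\,\alpha kA^2e^{2A/\zeta}}{\zeta^4Nd_{\min}} .$$

(ii) For $\rho>0$, in $\lceil\rho\Delta^2\rceil$ rounds, $\mathrm{Err}\le3A/(\bar d\sqrt\rho)$, and the entire transcript satisfies
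$$D_\alpha(\mathrm{View}_V(U)\,\|\,\mathrm{View}_V(U'))\le\alpha\rho\quad\text{for all }\alpha\ge1\text{ and all adjacent }U,U'.\tag{1}$$

Part (ii) adapts the method of [KPRU]. It is optimal in the following sense.

**Theorem 4.** Let $H$ be a disjoint union of copies of $K_{d,d}$, with two actions per player, and let $1/d\le\rho\le1/16$. Every protocol satisfying (1) has $\mathrm{Err}\ge1/(256\,d\sqrt\rho)$ on some game.

The table uses $\zeta=4A/\ln N$ and $\rho=\bar d^{-2/3}$ in Theorem 3. A single rate bounds both error and privacy loss.

| Graph | [LFO] | Theorem 3 (efficient) | Theorem 1 |
|---|---|---|---|
| bounded degree | $(\log N)^{-1/3}$ | error $1/\log N$, privacy $\tilde O(N^{-1/2})$ | $\tilde O(N^{-1/2})$ |
| arbitrary | none | error $1/\log N$, privacy $\tilde O(N^{-1/2})$ | $\tilde O(N^{-1/2})$ |
| $\bar d\ge N^p$ | $\tilde O(N^{-4p/27})$ | $N^{-2p/3}$, all links tapped | $\tilde O(N^{-1/2})$ |
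| 2-connected, $d_{\min}\ge N^p$ | $\tilde O(N^{-4p/27})$ | $N^{-2p/3}$, all links tapped | $\tilde O(N^{-(1+p)/2})$ |

**Idea of Theorem 1.** An imaginary mediator minimizes total regret plus a barrier on the *marginals* of its recommendations. One edge changes total regret by $O(1)$, so it can move only a few marginals appreciably. The players simulate the mediator by secure computation. A cut vertex sees all traffic to the players behind it, so those players are controlled through a single stable, unbiased label.

## 2. Standard facts

Write $\ell(P,Q)=\max_z|\ln(P(z)/Q(z))|$, ignoring common zeros.

**Divergences** [M, BS, EH].

- $D_\alpha$ is nondecreasing in $\alpha$ and does not increase under post-processing.
- $D_1$, and $e^{(\alpha-1)D_\alpha}$ for $\alpha>1$, are jointly convex.
- $D_\alpha\le\min\{\ell,\alpha\ell^2/2\}$.
- Suppose that, given the past, step $t$ of two processes is Gaussian with covariance $\sigma_t^2I$, and the means are at distance at most $r_t$. Then $D_\alpha\le\alpha\sum_t r_t^2/(2\sigma_t^2)$.
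- Under (1), games differing on $q$ edges have transcripts at KL divergence at most $q^2\rho$.

**Outputs and views.** Since coins are independent, the law of an execution factors over the players. Hence, given $\mathrm{View}_S$, the conditional law of the outputs of $S$ depends only on the matrices of members of $S$.

**Secure computation** [BGW, AL]. With pairwise private channels, $n$ parties can compute any function on finite domains so that the view of any set of fewer than $n/2$ parties can be sampled exactly from that set's inputs and outputs. The cost is polynomial in $n$ and the circuit size. This covers randomized functions with rational probabilities: use as coins the modular sum of uniform inputs from all parties.

**Barriers** [NN, LY; N, Theorems 4.1.5 and 4.2.4]. Every convex body $K\subset\mathbb R^n$ has an $n$-self-concordant barrier $\phi$. It is smooth and convex on $\operatorname{int}K$, tends to infinity at the boundary, and satisfies $\langle\nabla\phi(s),v-s\rangle\le n$ for $v\in K$. Moreover $s+u\in K$ whenever $\|u\|_s^2:=u^\top\nabla^2\phi(s)u\le1$.

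**Online learning.** There are deterministic algorithms whose average swap regret tends to zero against arbitrary bounded payoff vectors [BM]. Projected gradient ascent $x^{t+1}=\Pi(x^t+\eta v^t)$ on a simplex, started at the uniform point, satisfies [Z]
$$\sum_{t\le T}\langle v^t,y-x^t\rangle\le\frac1{2\eta}+\frac\eta2\sum_{t\le T}\|v^t\|_2^2\quad\text{for all }y\text{ in the simplex}.\tag{2}$$

## 3. Stable minimizers and unbiased rounding

Let $\mathcal M$ be a polytope. A *$\vartheta$-barrier* on $\mathcal M$ is a lower semicontinuous convex function $\Phi:\mathcal M\to\mathbb R\cup\{\infty\}$, finite on the relative interior, such that wherever it is finite it is differentiable and
$$\langle\nabla\Phi(\mu),\nu-\mu\rangle\le\vartheta\quad\text{for all }\nu\in\mathcal M.$$
Parameters add under sums. Put
$$J_\Phi(\mu,\mu')=\langle\nabla\Phi(\mu)-\nabla\Phi(\mu'),\mu-\mu'\rangle\ge0 .$$

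The *log barrier* $-\sum_z\ln P(z)$, for laws on $n$ points, is an $n$-barrier. Since $(r-1)^2/r\ge\ln^2r$, it satisfies
$$J(P,P')=\sum_z\frac{(P(z)-P'(z))^2}{P(z)P'(z)}\ge\ell(P,P')^2.\tag{3}$$

The next lemma is a variant of the usual stability argument for regularized minimization [BE].

**Lemma 5.** Let $F,F'$ be continuous and convex on $\mathcal M$, with $|F-F'|\le\Gamma$. Let $S$ be a random index with finitely many values. Let $\Phi_S,\Phi'_S$ be $\vartheta_S$-barriers, where $\vartheta_S\le\vartheta$, and suppose $\Phi_S=\Phi'_S$ on an event $\mathcal G$. Let $\lambda>0$, and let $\mu,\mu'$ minimize $F+\lambda\mathbb E\Phi_S$ and $F'+\lambda\mathbb E\Phi'_S$. Then
$$F(\mu)\le\min F+\lambda\mathbb E\vartheta_S,\qquad
\mathbb E[1_{\mathcal G}J_{\Phi_S}(\mu,\mu')]\le\frac{2\Gamma}\lambda+2\vartheta\Pr(\mathcal G^c).$$
If $\Phi_S=\Phi'_S$ for all $S$, then $\mathbb EJ_{\Phi_S}\le2\Gamma/\lambda$ holds for any convex regularizers that are differentiable at $\mu$ and $\mu'$.

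*Proof.* Optimality of $\mu$ along the segment to $\nu$, and convexity of $F$, give
$$F(\nu)-F(\mu)+\lambda\mathbb E\langle\nabla\Phi_S(\mu),\nu-\mu\rangle\ge0 .$$
Taking $\nu$ to minimize $F$ proves the first claim.

Now take $\nu=\mu'$ and add the corresponding inequality for the primed problem. The terms in $F,F'$ total at most $2\Gamma$. The two inner products total $-J_{\Phi_S}$ on $\mathcal G$, and at most $2\vartheta$ elsewhere. This proves the other claims. ∎

We also need to round a point of a polytope to a random vertex, without bias and stably, at a cost depending only on the dimension. The weights we use are an integral form of Wachspress coordinates [W, JSWD].

**Lemma 6.** Let $\psi$ be an injective map from a finite set $Y$ into Euclidean space, and let $K=\operatorname{conv}\psi(Y)$ have dimension $n$. There are an $n$-barrier $\phi$ on $K$ and laws $p_s$ on $Y$, for $s\in\operatorname{relint}K$, such that
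$$\mathbb E_{y\sim p_s}\psi(y)=s,\qquad \ell(p_s,p_{s'})\le2n\sqrt{J_\phi(s,s')} .$$

*Proof.* The case $n=0$ is trivial. Otherwise identify the affine hull of $K$ with $\mathbb R^n$, and take $\phi$ from Section 2. Define
$$q_s(\xi)=\max_y\langle\xi,\psi(y)-s\rangle .$$
This is at least a positive multiple of $\|\xi\|$. Let $\Omega_y$ be the cone where $y$ attains the maximum. These cones do not depend on $s$, and they partition $\mathbb R^n$ up to null sets. Let $p_s(y)$ be proportional to
$$w_s(y)=\int_{\Omega_y}e^{-q_s(\xi)}\,d\xi .$$

The function $e^{-q_s}$ is Lipschitz and decays exponentially, as does its gradient. Its gradient therefore integrates to zero. This says $\sum_yw_s(y)(\psi(y)-s)=0$, which proves unbiasedness.

Put $u=s'-s\ne0$ and $s_t=s+tu$. The points $s_t\pm u/\|u\|_{s_t}$ lie in $K$, so $|\langle\xi,u\rangle|\le\|u\|_{s_t}q_{s_t}(\xi)$. Also $\frac{d}{dt}q_{s_t}(\xi)=-\langle\xi,u\rangle$. Hence, for $\xi\neq0$,
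$$\Big|\ln\frac{q_{s'}(\xi)}{q_s(\xi)}\Big|\le\int_0^1\|u\|_{s_t}dt\le\Big(\int_0^1\|u\|_{s_t}^2dt\Big)^{1/2}=\sqrt{J_\phi(s,s')}=:r .$$
Rescaling $\xi$ within each cone gives $e^{-nr}w_s(y)\le w_{s'}(y)\le e^{nr}w_s(y)$. Normalization costs at most another factor $e^{nr}$. ∎

## 4. Simulating a mediator on an arbitrary graph

We combine a decomposition into "unbreakable" pieces, in the spirit of [CCHPP], with the viewpoint of almost-everywhere secure computation [GO].

### 4.1 Regions and cells

**Lemma 7.** There is $X\subseteq V$ with $|X|\le kN/L$ and the following property. Let $R$ be a component of $H-X$ with $|R|>4L$, and let $|S|\le k$. Then $H[R]-S$ has a component that omits fewer than $2L$ vertices of $R$.

*Proof.* Start with the single part $V$. Suppose a part can be written as $V_1\sqcup S\sqcup V_2$, with $|S|\le k$, with $|V_1|,|V_2|\ge L$, and with no edge between $V_1$ and $V_2$. Move $S$ to $X$ and replace the part by $V_1$ and $V_2$. Repeat while possible. After $j\ge1$ splits there are $j+1$ disjoint parts of size at least $L$, so $|X|\le kN/L$.

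Now $R$ lies in a final part, and $|R\setminus S|>3L$. If every component of $H[R]-S$ had size below $L$, some union of them would have size in $[L,2L)$, and another split would be possible. So some component has size at least $L$. Since no split is possible, the other components have fewer than $L$ vertices in total. Finally $L+k\le2L$. ∎

Call such an $R$ a *region*, and call the other components of $H-X$ *small*. Fix a region. Write $\operatorname{gi}(S)$ for the giant component given by Lemma 7, and $\operatorname{sh}(S)=R\setminus\operatorname{gi}(S)$ for the *shadow* of $S$. A shadow has fewer than $|R|/2$ vertices. It follows that shadows grow when $S$ grows.

**Lemma 8.** The maximal sets among the $\operatorname{sh}(\{v\})$, $v\in R$, partition $R$. For $k$ independent uniform vertices $S$ of $V$,
$$\Pr\Big[\operatorname{sh}(S)\ne\bigcup_{s\in S}\operatorname{sh}(\{s\})\Big]\le\frac{2k^2L}N .$$

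*Proof.* Fix $S_0$ with $|S_0|<k$. For $v\in\operatorname{gi}(S_0)$, put $B(v)=\operatorname{gi}(S_0)\setminus\operatorname{gi}(S_0+v)$. This set consists of $v$ and the non-giant components of $\operatorname{gi}(S_0)-v$. It is connected and has size below $2L$.

Any two of these sets are nested or disjoint:

- If $u\in B(v)\setminus\{v\}$, then $\operatorname{gi}(S_0+v)\cup\{v\}$ is connected, avoids $S_0+u$, and contains more than half of $R$. It therefore lies in $\operatorname{gi}(S_0+u)$, so $B(u)\subsetneq B(v)$.
- If $u\notin B(v)$ and $v\notin B(u)$, then $B(v)$ is connected, avoids $S_0+u$, and meets $\operatorname{gi}(S_0+u)$. So it is disjoint from $B(u)$.

Taking $S_0=\emptyset$ proves the partition claim.

For $u\in\operatorname{gi}(S_0)$, the sets $B(v)$ containing $u$ form a chain, and the largest contains all the corresponding vertices $v$. Adding a vertex outside $\operatorname{gi}(S_0)$ does not change the giant component. Thus:

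$(*)$ Adding one uniform vertex to $S_0$ moves a given $u\in\operatorname{gi}(S_0)$ into the shadow with probability at most $2L/N$.

Fix a spanning tree of $R$ with root $r$. By $(*)$, $\Pr[r\in\operatorname{sh}(S)]\le2kL/N$.

Suppose $r\notin\operatorname{sh}(S)$, and some $v\in\operatorname{sh}(S)$ lies in no $\operatorname{sh}(\{s\})$ with $s\in S$. Then $v\notin S$, and the tree path from $v$ to $r$ meets $S$. Let $s_j$ be the first sample point on this path, and let $u$ be the vertex preceding it. Then $u$ is a child of $s_j$ and is connected to $v$ in $H[R]-S$. Hence $u\in\operatorname{sh}(S)\setminus\operatorname{sh}(\{s_j\})$.

Given $s_j$ and a child $u$, this has probability at most $2(k-1)L/N$, by $(*)$. The expected number of children of $s_j$ is at most 1. Summing over $j$ gives the total $2kL/N+2k(k-1)L/N$. ∎

We call each maximal set $B_w=\operatorname{sh}(\{w\})$ a *cell*, with *head* $w$. Its other members are *inner* players, and all their neighbours lie in $B_w\cup X$. Let $W$ be the set of heads in $R$, and let $W(S)$ be the set of heads of the cells that $S$ meets.

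Given an edge $e$, call $S$ *good* if the cells it meets cover $\operatorname{sh}(S)$ and contain no endpoint of $e$. We use two layouts.

- **General layout.** This is the construction above. Cells have size below $2L$, so Lemma 8 shows that $S$ fails to be good with probability at most $\beta:=6k^2L/N$.
- **Connected layout.** If $H$ is $(k+1)$-connected and $N>2k$, take $X=\emptyset$, $R=V$, singleton cells and $\operatorname{sh}(S)=S$. Here $\beta:=2k/N$.

### 4.2 The simulation

Players in $X$ play a fixed public action and exchange no messages. A game is *rounded* if all its entries are multiples of $N^{-2}$.

A *mediator* for a region $R$ takes the rounded matrices of the players in $R$ and works in two stages.

1. It draws a label vector $(z_w)_{w\in W}$. Each $z_w$ lies in a public set $Z_w$ of size at most $N^C$.
2. It *decodes* the cells independently. The outputs of $B_w$ are drawn from a finitely supported law with rational probabilities. This law depends only on $z_w$ and on the matrices of members of $B_w$.

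For adjacent rounded games, let $P_S,P'_S$ be the laws of $(z_w)_{w\in W(S)}$.

**Proposition 9.** Let $\alpha=1$ or $\alpha\ge2$. Suppose every region has a mediator such that, for all adjacent rounded games,
$$\mathbb E_S[1_{\rm good}\,D_\alpha(P_S\|P'_S)]\le\epsilon .$$
Then some protocol has $\mathrm{Priv}_{\alpha,k}\le\epsilon+C\alpha\beta\ln N$. Its CE (respectively NE) error on $U$ is at most
$$(\Sigma+2|X|)/N+CN^{-2}.$$
Here $\Sigma$ is the sum of $\mathrm{sw}_i$ (respectively $\mathrm{ne}_i$) over players in regions, when the mediators run on the rounding of $U$.

*Proof.* **Step 1: smooth the labels.** With probability $N^{-2}$, each mediator replaces its label vector by a uniform one. This does not increase the divergences. Every value now has probability at least $\tau=N^{-2}(\max_w|Z_w|)^{-k}$ under $P_S$.

There are finitely many rounded games. By continuity, we may make the label laws before smoothing rational, changing each error and each smoothed divergence by at most $N^{-2}$. From now on $P_S,P_S'$ denote the modified laws.

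**Step 2: perturb the inputs.** Put $\gamma=\tau^\alpha$. Each player rounds her matrices. She then replaces each one independently, with probability $\gamma/N^2$, by a uniform rounded matrix. The probability that any replacement occurs is at most $\gamma\le N^{-2}$.

Each perturbed matrix takes every possible value with probability at least $\gamma N^{-2}(2N^2+1)^{-A^2}$. The rest of the protocol uses only perturbed matrices. So for every $S$, the views in adjacent games have divergence at most $C\alpha\ln N$.

**Step 3: build channels inside a region.** We use the pad construction of [Ch]. To send an element $m$ of a finite field from $u$ to $v$:

- One endpoint of each edge of $H[R]$ sends a fresh uniform pad to the other.
- Each vertex $i$ computes $q_i$, the sum of the pads it sent minus those it received. Thus $\sum_iq_i=0$.
- Every $i\notin\{u,v\}$ floods $q_i$ through $R$, and $u$ floods $q_u+m$.
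- Vertex $v$ adds these values to $q_v$ and obtains $m$.

Suppose $u,v\in\operatorname{gi}(S)$. The pads on edges inside $\operatorname{gi}(S)$ are not seen by $S$. Given all other pads, $(q_i)_{i\in\operatorname{gi}(S)\setminus\{v\}}$ is uniform, as one sees from a spanning tree of $\operatorname{gi}(S)$ rooted at $v$. So what $S$ sees is independent of $m$.

Otherwise the sender or receiver lies in $\operatorname{sh}(S)$, and what $S$ sees can be sampled from $m$.

**Step 4: compute.** Each region evaluates its mediator, including the decoding, by secure computation over these channels. Since $|\operatorname{sh}(S)|<|R|/2$, what $S$ sees in $R$ can be sampled exactly from the perturbed inputs and the outputs of $\operatorname{sh}(S)$.

In each small component, one player collects the perturbed matrices and distributes a Nash equilibrium of the game induced by the actions of $X$.

**Accuracy.** Each player's error is at most 2 and is convex in the output law. Rounding changes it by at most $2N^{-2}$, and the rare events in Steps 1 and 2 cost $CN^{-2}$. Players in small components have no other error. This proves the error bound.

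**Privacy.** Let the games differ on $e$. Different components of $H-X$ run independently, and at most one contains an endpoint of $e$. If none does, the views have the same law. If that component is small, the views have the same law unless $S$ meets it, which has probability at most $4kL/N\le\beta$.

Suppose instead that it is a region and that $S$ is good. Condition on the record of which matrices were replaced, and by what. This record has the same law in both games. The cells meeting $S$ cover the shadow and have the same inputs in both games. So the view is the same randomized function of $(z_w)_{w\in W(S)}$ in both games.

If nothing was replaced, the conditional divergence is at most $D^0:=D_\alpha(P_S\|P'_S)$. Otherwise it is at most $\ln(1/\tau)$. By joint convexity, the unconditional divergence $D$ satisfies
$$e^{(\alpha-1)D}\le e^{(\alpha-1)D^0}+\gamma\tau^{1-\alpha}\quad(\alpha\ge2),\qquad D\le D^0+\tau\ln(1/\tau)\quad(\alpha=1).$$
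In both cases $D\le D^0+1/N$.

The remaining sets $S$ have probability at most $\beta$, and Step 2 bounds their divergence. Since $\beta\ge1/N$, the privacy bound follows. ∎

## 5. Proof of Theorem 1

Except for the KL claim in (b), we may assume $\alpha\ge2$, by monotonicity. Minimizers and equilibria are always selected by a fixed rule. We treat the simplest case first.

### Part (c)

Use the connected layout, with actions as labels. For a law $\mu$ on action profiles, let $F(\mu)=\sum_i\mathrm{sw}_i(\mu)$. This is convex, and its minimum is 0 because correlated equilibria exist.

Changing an edge changes each endpoint's payoffs by at most $2/d_{\min}$. So it changes $F$ by at most $\Gamma=8/d_{\min}$.

Let $\Phi_S$ be the log barrier of the marginal of $\mu$ on $S$. It is an $A^k$-barrier. The mediator samples from the minimizer of $F+\lambda\mathbb E\Phi_S$, with $\lambda=1/(\rho d_{\min})$. Lemma 5 and (3) give
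$$F(\mu)\le\frac{A^k}{\rho d_{\min}},\qquad \mathbb E D_\alpha(P_S\|P_S')\le\frac\alpha2\cdot\frac{2\Gamma}\lambda=8\alpha\rho .$$
Proposition 9 gives the claim, since $\beta\ln N\le2k\rho$ and $N^{-2}\le1/(\rho Nd_{\min})$.

**Zero-sum games.** Optimize instead over mixed profiles $x$, with
$$F(x)=d_{\min}^{-1}\sum_id_i\max_bg_i(x)(b).$$
This is convex for every game, and $\Gamma=4/d_{\min}$. In a zero-sum game it equals $d_{\min}^{-1}\sum_i d_i\operatorname{gap}(x_i;g_i(x))$. It then has minimum 0 and bounds the total gap. Rounding the game changes it by at most $1/d_{\min}$.

Regularize by $\lambda/N$ times the sum of the log barriers of the $x_i$, and draw the actions independently from the minimizer. By Lemma 5, the total gap is at most $C/(\rho d_{\min})$, and $N^{-1}\sum_i\ell(x_i,x_i')^2\le8\rho$. Divergences add over independent coordinates, so $\mathbb ED_\alpha(P_S\|P'_S)\le4k\alpha\rho$.

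This program has polynomial size and is $(\lambda/N)$-strongly convex. Its minimizer can therefore be computed to any inverse-polynomial accuracy in polynomial time. Such accuracy suffices in Step 1, because the smoothed probabilities are at least $\tau\ge N^{-C}$. The secure computation then has polynomial cost. ∎

### Part (a)

Use the general layout, and fix a region $R$.

**Reduction to the heads.** Let $Y_w$ be the set of mixed strategies of $w$ whose probabilities are multiples of $N^{-2}$. For $y\in Y_w$, consider the game among the inner players of $B_w$ when $w$ independently plays $y$. Fix a correlated equilibrium $\kappa_w(y)$ of this game. It can be chosen rational, because it solves a rational linear program.

Let $h_w(y)$ be the expected contribution to $g_w$ of the neighbours outside $W$, under $\kappa_w(y)$. Both $\kappa_w$ and $h_w$ depend only on matrices of members of $B_w$. For $\mathbf y\in\prod_wY_w$, put
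$$G_w(\mathbf y)=h_w(y_w)+d_w^{-1}\sum_{j\sim w,\ j\in W}U_{wj}y_j\ \in[-1,1]^{A_w}.$$
On the simplex $\mathcal M$ of laws of $\mathbf y$, define
$$F(\mu)=\sum_{w\in W}\sum_{a\in A_w}\max_b\ \mathbb E_\mu\big[y_w(a)\big(G_w(\mathbf y)(b)-G_w(\mathbf y)(a)\big)\big].$$
This function is convex. Each head contributes a number in $[0,2]$, and changing an edge affects at most two heads. So we may take $\Gamma=4$.

We claim $\min F\le2A|R|/N^2$. Let each head run a no-swap-regret algorithm. In round $t$, round its strategy to some $y_w^t\in Y_w$ within $\ell_1$-distance $A/N^2$, and give it the payoff vector $G_w(\mathbf y^t)$. Under the empirical law of the $\mathbf y^t$, each head contributes at most $2A/N^2+o(1)$ to $F$ as the number of rounds grows. This proves the claim.

**The regularizer.** Define the injective map
$$\psi_w(y)=\Big(y,\ \big(y(a)\,[h_w(y)(b)-h_w(y)(a)]\big)_{a\ne b}\Big)\in\mathbb R^{|A_w|^2},$$
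and let $\phi_w$ be its barrier from Lemma 6. For $\mu\in\mathcal M$, put $s_w=\mathbb E_\mu\psi_w(y_w)$.

Let $\pi$ be the law of $(a_w)_{w\in W}$ when $\mathbf y\sim\mu$ and then $a_w\sim y_w$ independently. Write $\pi_S$ and $\pi_w$ for its marginals on $W(S)$ and on $w$. All of these are linear in $\mu$. Set
$$\Phi_S(\mu)=-\sum_{\mathbf a}\ln\pi_S(\mathbf a)+\sum_{w\in W(S)}\phi_w(s_w).$$
This is a $\vartheta$-barrier with $\vartheta=A^k+kA^2$. It vanishes unless $S$ meets $R$, which has probability at most $k|R|/N$. For good $S$, it is the same function in the two adjacent games.

Let $\mu$ minimize $F+\lambda\mathbb E\Phi_S$, with $\lambda=N/L$. Lemma 5 gives
$$F(\mu)\le\frac{C|R|}L,\qquad \mathbb E[1_{\rm good}J_{\Phi_S}(\mu,\mu')]\le\frac{8L}N+2\vartheta\beta\le\frac{CL}N.\tag{4}$$

**The mediator.** Let $p_w$ be the law on $Y_w$ that Lemma 6 assigns to $s_w$. Unbiasedness in the first block of $\psi_w$ gives $\sum_yp_w(y)y(a)=\pi_w(a)$.

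Draw $(a_w)_w\sim\pi$. Then, independently for each $w$, draw $\tilde y_w=y$ with probability
$$p_w(y)\,y(a_w)/\pi_w(a_w).$$
The label is $z_w=(\tilde y_w,a_w)$. To decode it, the head plays $a_w$, and the inner players play a sample of $\kappa_w(\tilde y_w)$.

**Accuracy.** The pair $(\tilde y_w,a_w)$ has law $p_w(y)y(a)$. Given $\tilde y_w=y$, the head's action therefore has law $y$ and is independent of the inner actions. Hence inner players have zero swap regret.

Consider the gain of a head $w$ from replacing action $a$ by $b$. The part due to other heads depends only on $\pi$. The remaining part is
$$\mathbb E_{y\sim p_w}\,y(a)[h_w(y)(b)-h_w(y)(a)],$$
which by unbiasedness is a coordinate of $s_w$. Both parts agree with their values in the definition of $F(\mu)$. So the total swap regret in $R$ is exactly $F(\mu)$.

**Privacy.** We have
$$P_S\big((y_w,a_w)_{w\in W(S)}\big)=\pi_S(\mathbf a)\prod_{w\in W(S)}\frac{p_w(y_w)\,y_w(a_w)}{\pi_w(a_w)} .$$
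Also $\ell(\pi_w,\pi'_w)\le\ell(p_w,p'_w)$, since $\pi_w$ is a fixed post-processing of $p_w$. For good $S$, inequality (3), Lemma 6 and Cauchy–Schwarz give
$$\ell(P_S,P'_S)\le\ell(\pi_S,\pi_S')+2\sum_{w\in W(S)}\ell(p_w,p_w')\le\sqrt{(1+16kA^4)\,J_{\Phi_S}(\mu,\mu')} .$$
By (4), the hypothesis of Proposition 9 holds with $\epsilon=C\alpha L/N$, and $\Sigma\le CN/L$. Since $|X|\le kN/L$, part (a) follows. ∎

### Part (b)

Use the general layout, and fix a region $R$. Call a vector a *grid vector* if its entries are multiples of $1/L$.

A label is $z_w=(y_w,h_w)$, where $y_w$ is a grid mixed strategy and $h_w\in[-1,1]^{A_w}$ is a grid vector. Thus $|Z_w|\le(3L)^{2A}$.

For a grid mixed profile $x$ of the inner players of $B_w$, let $\hat h_w(x)$ be the contribution to $g_w$ of the neighbours outside $W$. Put
$$c_w(z_w)=\min_x\Big\{\sum_{v\in B_w\setminus\{w\}}\operatorname{gap}(x_v;g_v(x,y_w))+2\|\hat h_w(x)-h_w\|_\infty\Big\}.$$
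To decode, the head outputs $y_w$ and the inner players output a minimizing $x$. Define
$$f(z)=\sum_{w\in W}\Big[c_w(z_w)+\operatorname{gap}\Big(y_w;\ h_w+d_w^{-1}\sum_{j\sim w,\ j\in W}U_{wj}y_j\Big)\Big].$$
The function $\operatorname{gap}(y;\cdot)$ is 2-Lipschitz in the sup norm. This has three consequences.

- The total gap of the decoded profile in $R$ is at most $f(z)$.
- Each matrix enters a single gap or norm term, and can change it by at most 4. So changing an edge changes $f$ by at most $\Gamma=8$.
- Rounding a Nash equilibrium of the game induced on $R$, together with its vectors $\hat h_w$, shows that $\min f\le C|R|/L$.

Let $F(\mu)=\mathbb E_\mu f$ on laws $\mu$ of label vectors. The mediator samples from a minimizer of $F+\lambda\mathbb E\Phi_S$, for one of the following two regularizers. Neither depends on the game.

**KL privacy.** Let $\Phi_S$ be the negative entropy of $P_S$, and let $\lambda=N/(L\ln N)$. The range of $\mathbb E\Phi_S$ has length at most $C|R|\ln N/N$, so $F(\mu)\le C|R|/L$.

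At the minimizer every $P_S$ has full support. Otherwise, moving toward the uniform law would have directional derivative $-\infty$. So the last statement of Lemma 5 applies. Here $J_{\Phi_S}$ is the symmetrized KL divergence, and therefore
$$\mathbb ED_1(P_S\|P'_S)\le16L\ln N/N .$$

**Rényi privacy.** Let $\Phi_S$ be the log barrier of $P_S$. Put $\vartheta=(3L)^{2Ak}$ and $\lambda=N/(L\vartheta)$. Lemma 5 and (3) give $F(\mu)\le C|R|/L$ and
$$\mathbb ED_\alpha(P_S\|P'_S)\le8\alpha L\vartheta/N .$$

Proposition 9 finishes both cases. ∎

## 6. Proof of Theorem 2

Put $L=\lceil16\epsilon N\rceil$. Then $L\le17\epsilon N\le N$.

**Disjoint trees.** Root a spanning tree of $H$, and repeatedly remove a minimal descendant subtree with at least $L$ vertices. Each removed tree has at most $\Delta L$ vertices, and fewer than $L$ vertices remain at the end. This gives $m\ge N/(2\Delta L)$ disjoint trees of size at least $L$. If $H$ has a Hamiltonian path, cutting it gives $m\ge N/(2L)$ such trees. It suffices to prove $\zeta\ge m/(4\Delta N)$.

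**The game.** Actions are $\pm1$. Matrices on edges outside the trees are zero. Each tree $\mathcal T$ carries a sign $\theta\in\{\pm1\}$.

Root $\mathcal T$ at a vertex $r$ in its larger colour class, which we call *even*. Let $n_v$ be the number of even vertices in the subtree of $v$. Then $n:=n_r\ge8\epsilon N\ge8$. For each odd non-leaf $v$, with parent $p$, put
$$Q_v(a)=a_p-\sum_{c\text{ child of }v}\frac{n_c}{n_v}a_c,\qquad\text{and let}\qquad\Lambda(a)=\theta a_r+\sum_va_vQ_v(a).$$
Each quadratic monomial of $\Lambda$ belongs to a tree edge. Assign $\theta a_r$ to one tree edge at $r$.

On each tree edge, the even endpoint receives half the sum of the assigned terms, and the odd endpoint receives the negative. The game is zero-sum with entries in $[-1,1]$. Flipping $\theta$ gives an adjacent game.

**Accuracy spreads the sign.** Let $\bar a=\mathbb Ea$ and $\delta_u=1-\theta\bar a_u\ge0$. Consider the unilateral deviation of each even player to $\theta$, and of each odd non-leaf $v$ to an action $b$ minimizing $bQ_v(\bar a)$. Odd leaves may deviate to any action.

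Before division by degrees, the actual payoffs in $\mathcal T$ sum to zero. The even players' deviation payoffs sum to $1/2$, because each $Q_v$ vanishes on constant profiles. The odd players' deviation payoffs sum to $\frac12(-\theta\bar a_r+\sum_v|Q_v(\bar a)|)$. Hence
$$\Delta\sum_{i\in\mathcal T}\mathrm{reg}_i\ge\frac12\Big(\delta_r+\sum_v|Q_v(\bar a)|\Big).$$

For an odd non-leaf $v$ with parent $p$, we have $\sum_cn_c\delta_c\le n_v(\delta_p+|Q_v(\bar a)|)$. Induction from the leaves then shows, for each even $p$ with subtree $\mathcal T_p$, that
$$\sum_{u\in\mathcal T_p\text{ even}}\delta_u\le n_p\delta_p+\sum_{v\in\mathcal T_p\text{ odd non-leaf}}n_v|Q_v(\bar a)| .$$
Taking $p=r$ and using $n_v\le n$ gives
$$\Delta\sum_{i\in\mathcal T}\mathrm{reg}_i\ge\frac1{2n}\sum_{u\text{ even}}\delta_u.\tag{5}$$

**Privacy prevents the spread.** Flip the sign of $\mathcal T$ only, and use primes for the new game. Let $D_u$ be the KL divergence between the two views of $u$. Then $\sum_uD_u\le\epsilon N$.

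An even player $u\ne r$ has the same matrices in both games. Her action is therefore the same post-processing of her view. Pinsker's inequality gives $|\bar a_u-\bar a'_u|\le\sqrt{2D_u}$, so $\delta_u+\delta'_u\ge2-\sqrt{2D_u}$. By Cauchy–Schwarz,
$$\frac1n\sum_{u\text{ even}}(\delta_u+\delta_u')\ge2-\frac2n-\sqrt{\frac{2\epsilon N}n}\ge1 .$$

Choose all signs independently and uniformly. By (5), each tree has expected total regret at least $1/(4\Delta)$. So some choice of signs has $\mathrm{Err}\ge m/(4\Delta N)$. ∎

## 7. Efficient dynamics

Both dynamics start from uniform strategies and output their iterates. Let the adjacent games differ on the edge $e$.

### Proof of Theorem 3(i)

Put $\eta=\zeta/(2A)$, $\sigma=\zeta/(8A)$ and $T=\lceil2A/\zeta^2\rceil$. Player $j$ broadcasts $x_j^t+n_j^t$, where $n_j^t\sim\mathcal N(0,\sigma^2I)$. The update is
$$\bar x_j^t=\Pi(x_j^t+n_j^t),\qquad x_i^{t+1}=\Pi\big(x_i^t+\eta g_i(\bar x^t)\big).$$
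This is the algorithm of [LFO] without its regularizer, and with each step taken from the noiseless iterate.

**Accuracy.** Projection is nonexpansive, so $\mathbb E\|\bar x_j^t-x_j^t\|_1\le A\sigma$. Hence $\mathbb E\|g_i(\bar x^t)-g_i(x^t)\|_\infty\le A\sigma$. By (2),
$$\mathrm{reg}_i\le\frac1{2\eta T}+\frac{\eta A}2+2A\sigma\le\zeta .$$

**Privacy.** Let $\mathsf P$ be the random-walk matrix of $H$, and let $c_i=1_{i\in e}/d_i$. Define deterministic vectors by
$$\delta^1=0,\qquad\delta^{t+1}=(I+\eta A\mathsf P)\delta^t+2\eta\sqrt A\,c .$$
In the norm $\|v\|_d^2=\sum_id_iv_i^2$, the matrix $\mathsf P$ is nonexpansive and $\|c\|_d^2\le2/d_{\min}$. Summing a geometric series gives, for $t\le T$,
$$\|\delta^t\|_d^2\le\frac4A\|c\|_d^2(1+\eta A)^{2(t-1)}\le\frac{8e^{2A/\zeta}}{Ad_{\min}}.\tag{6}$$

The view of $S$ consists of the broadcasts of its closed neighbourhood $B$. Condition on all noises of players outside $B$, which have the same law in both games. Given also the past broadcasts of $B$, the current iterates are determined in each game.

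We claim that $\|x_i^t-x_i'^t\|_2\le\delta_i^t$ for every $i$. Assume this at time $t$. Then $\|\bar x_j^t-\bar x_j'^t\|_2$ is zero for $j\in B$, and at most $\delta_j^t$ otherwise. Each $U_{ij}$ has operator norm at most $A$. The changed matrix contributes at most $2\sqrt A\,c_i$ to the difference of payoff vectors. This gives the claim at time $t+1$.

Gaussian composition now bounds the conditional divergence by $\frac\alpha{2\sigma^2}\sum_t\sum_{j\in B}(\delta_j^t)^2$. Joint convexity removes the conditioning. Finally $\Pr[j\in B]\le k(d_j+1)/N\le2kd_j/N$, so
$$\mathrm{Priv}_{\alpha,k}\le\frac{\alpha k}{\sigma^2N}\sum_{t\le T}\|\delta^t\|_d^2 .$$
Substituting (6) and $T\le3A/\zeta^2$ proves the claim. ∎

### Proof of Theorem 3(ii)

Put $T=\lceil\rho\Delta^2\rceil$, $\sigma_i^2=4AT/(\rho d_i^2)$ and $\eta_i=(AT(1+\sigma_i^2))^{-1/2}$. Player $i$ broadcasts $x_i^t$ exactly and updates
$$v_i^t=g_i(x^t)+n_i^t,\qquad n_i^t\sim\mathcal N(0,\sigma_i^2I),\qquad x_i^{t+1}=\Pi(x_i^t+\eta_iv_i^t).$$

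The transcript is a function of the vectors $v_i^t$. Given their past values, the means differ between the games only for $i\in e$, and there by at most $2\sqrt A/d_i$. Gaussian composition gives
$$D_\alpha\le\sum_{i\in e}\frac{2\alpha AT}{d_i^2\sigma_i^2}=\alpha\rho .$$

The noise $n_i^t$ is centred and independent of $x_i^t$. Taking expectations in (2) gives
$$\mathrm{reg}_i\le\sqrt{A(1+\sigma_i^2)/T}\le\frac{3A}{d_i\sqrt\rho}.$$
Averaging over $i$ finishes the proof. ∎

### Proof of Theorem 4

Choose a power of two $q$ with $1/64<q^2\rho\le1/16$, and put $n=q^2\le d$. Cover at least half of the vertices by disjoint copies of $K_{n,n}$. Set the matrices on all other edges to zero.

Fix one copy. Let $M$ be a Hadamard matrix of order $n$, and let $\theta\in\{\pm1\}^n$ be uniform, independently for each copy. The left and right players have actions $x,y\in\{\pm1\}^n$. Before division by $d$, the payoffs of left player $i$ and right player $j$ are
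$$\tfrac12x_i\big(q\theta_i-(M^\top y)_i\big)\qquad\text{and}\qquad\tfrac12y_j(Mx)_j .$$
The term $\frac12q\theta_ix_i$ is spread equally over $q$ edges at $i$. The payoffs sum to $\frac q2\langle\theta,x\rangle$.

Put $v=M\theta/q$, so that $M^\top v=q\theta$. Let $y^*$ be $v$ clipped to $[-1,1]^n$. Consider the deviations of the left players to $\theta$, and of the right players to mixed strategies with means $y^*$. For each choice of signs, they give
$$2d\sum_{i\in\text{copy}}\mathrm{reg}_i\ge qn-\langle M\theta,\mathbb E y\rangle-\|M^\top(v-y^*)\|_1.\tag{7}$$
We now average over the signs.

We have $|v_j-y_j^*|\le v_j^2/4$ and $\mathbb Ev_j^4\le3$. So the last term of (7) has mean at most $n\,\mathbb E\|v-y^*\|_2\le\frac{\sqrt3}4qn$.

For the middle term, put $\hat\theta=\mathbb E[\theta\mid\mathrm{View}_V]$. Flipping $\theta_i$ changes $q$ edges, so the two transcripts have KL divergence at most $q^2\rho$. By convexity, $I(\theta_i;\mathrm{View}_V)\le q^2\rho/2$. Pinsker's inequality then gives $\mathbb E\hat\theta_i^2\le q^2\rho\le1/16$.

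The right players' matrices do not depend on the signs, so $y$ and $\theta$ are independent given the transcript. Hence
$$\mathbb E\langle M\theta,y\rangle=\mathbb E\langle M\hat\theta,y\rangle\le n\,\mathbb E\|\hat\theta\|_2\le qn/4 .$$

Thus the right side of (7) has mean at least $qn/4$. The $2n$ players of each copy have mean regret at least $q/(16d)$. So some game has $\mathrm{Err}\ge q/(32d)\ge1/(256\,d\sqrt\rho)$. ∎

## 8. What remains open

I do not know whether error and privacy loss can both be polynomially small in polynomial time for general-sum games on sparse graphs. The logarithmic factor in Theorem 1(a), the best Rényi exponent for Nash equilibria in Theorem 1(b), and the best dependence on $A$ and $k$ are also left open.
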